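\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WST}{\textsf{WST}}
\def\dd{\mathinner{.\,.}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}~}

\title{Indexing Uncertain Strings for Long Patterns:\\ Worst-Case Bounds and the Cost of an Exact Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An uncertain string of length $n$ has a probability distribution over the alphabet at each position, and a pattern occurs wherever its probability is at least $1/z$. The standard index has size $\cO(nz)$. For patterns of length $m\ge\ell$, Gabory, Liu, Loukides, Pissis, and Zuba obtained expected size $\cO(n+\frac{nz}{\ell}\log z)$, with a query bound for random patterns.

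We give an index whose size and construction space are $\cO(n+\frac{nz}{\ell})$ for every input. For every pattern, it finds an occurrence, if there is one, in $\cO(m+\log(nz))$ time and lists the others in $\cO(\ell\log^2(nz))$ time each. On random patterns it retains the earlier query bound.

We then ask whether this size allows constant time per occurrence. On a pointer machine it does not: such queries require size $nz/(\ell z)^{o(1)}$. The obstacle is the matches whose probability is just below the threshold. If the query time may also depend on the matches within a factor $1+\eps$ of the threshold, we achieve size $\tilde\cO(n+\frac{nz}{1+\eps\ell})$. The second term is optimal on a pointer machine, up to subpolynomial factors, for every $\eps\in[0,\frac12]$.
\end{abstract}

\section{Introduction}

A text index lets us locate a pattern without scanning the text. It is judged by its size, its query time, and the space and time needed to build it. For a standard string, the suffix tree achieves linear size and construction cost with optimal query time. Sequencing data, collections of genomes, and sensor readings are often better described by a distribution of letters at each position. For such data, the known indexes can be far larger than the input. We study how much of this overhead can be removed when the patterns are long.

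\subsection{Data Model and Motivation}

An \emph{uncertain} or \emph{weighted string} $X$ of length $n$ is a sequence $p_1,\ldots,p_n$ of distributions over an alphabet $\Sigma$ of size $\sigma=\cO(1)$. A pattern $P$ of length $m$ has probability $\PP(P,i)=\prod_{t=1}^m p_{i+t-1}(P[t])$ at position $i$. We write
\[
\Occ_z(P)=\{i:\PP(P,i)\ge 1/z\},\qquad \occ_z=|\Occ_z(P)|,\qquad \lambda=\lceil\log(nz)\rceil .
\]

\head{State of the Art} The weighted suffix tree (\WST) of Barton et al.~\cite{BKPR,BKLPR} has size $\cO(nz)$ and reports $\Occ_z(P)$ in $\cO(m+\occ_z)$ time. Gabory et al.~\cite{GLLPZ} proposed fixing a lower bound $\ell$ on the pattern length and sampling positions with minimizers. Their index has expected size $\cO(n+\frac{nz}{\ell}\log z)$ and expected query time $\cO(m+(1+\frac{nz}{\sigma^m})\log\frac{nz}{\ell})$. It can be built within the same expected space, in $\cO(nz\log\ell+\frac{nz}{\ell}\log\frac{nz}{\ell}\log z)$ expected time. We know of no later improvement of these bounds.

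\head{Motivation} Both expectations in~\cite{GLLPZ} concern the input. The size bound uses the density of minimizers on random strings, and its authors list the lack of a worst-case guarantee as a limitation. The query bound is an average over a uniformly random pattern, and a long random pattern almost never occurs. A particular pattern may produce many candidates that are duplicates or that fail the threshold. For standard strings, worst-case bounds for long patterns are known~\cite{ALP}. This suggests the following question.

\begin{quote}
Does every weighted string have an index of size $\cO(n+\frac{nz}{\ell})$ that answers all patterns of length $m\ge\ell$ in $\cO(m+\occ_z)$ time?
\end{quote}

\subsection{Techniques and Results}

We achieve this size, show that the two bounds are incompatible on a pointer machine, and determine how much the query bound must be relaxed there. Table~\ref{tab} summarizes our three contributions.

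\begin{enumerate}
\item \textbf{A worst-case index} (Theorems~\ref{thm:index} and~\ref{thm:build}). Its size and construction space are $\cO(n+\frac{nz}{\ell})$, which is linear in the input when $\ell\ge z$. It finds one occurrence in $\cO(m+\lambda)$ time and all of them in $\cO(m+\lambda+\ell\lambda^2\occ_z)$ time. It also meets the random-pattern bound of~\cite{GLLPZ}. Thus we remove the factor $\log z$ and both assumptions on the input. The main tools are a cover of all occurrences through a position by $\cO(z)$ strings of $\cO(1)$ words each, and a filter that skips bad candidates.

\item \textbf{Output-sensitive queries with a slack} (Theorem~\ref{thm:slack}). An index of size $\cO(n+\frac{nz}{\eps\ell}\lambda^6)$ reports exactly $\Occ_z(P)$ in $\cO(m+\occ_{(1+\eps)z})$ time. It is built deterministically, in time near-linear in this size bound.

\item \textbf{A matching lower bound} (Theorem~\ref{thm:lower}). On a pointer machine, query time $\cO(m+\occ_{(1+\eps)z})$ requires size $\frac{nz}{1+\eps\ell}(\ell z)^{-o(1)}$. The bound is unconditional. For $\eps=0$ it answers the question negatively in this model: even for long patterns, \WST{} has nearly the smallest size that permits optimal queries.
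\end{enumerate}

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
 & Size & Reporting time & Guarantee\\
\midrule
\cite{BKPR,BKLPR} & $\cO(nz)$ & $\cO(m+\occ_z)$ & worst case\\[2pt]
\cite{GLLPZ} & $\cO(n+\frac{nz}{\ell}\log z)$ & $\cO(m+(1+\frac{nz}{\sigma^m})\log\frac{nz}{\ell})$ & average case\\[2pt]
Theorem~\ref{thm:index} & $\cO(n+\frac{nz}{\ell})$ & $\cO(m+\lambda+\ell\lambda^2\occ_z)$ & worst case\\[2pt]
Theorem~\ref{thm:slack} & $\cO(n+\frac{nz}{1+\eps\ell}\lambda^6)$ & $\cO(m+\occ_{(1+\eps)z})$ & worst case\\[2pt]
Theorem~\ref{thm:lower} & at least $\frac{nz}{1+\eps\ell}(\ell z)^{-o(1)}$ & $\cO(m+\occ_{(1+\eps)z})$ & pointer machine\\
\bottomrule
\end{tabular}
\caption{Bounds for patterns of length $m\ge\ell$. Sizes are in words.}\label{tab}
\end{table}

\subsection{Paper Organization}

Section~\ref{sec:prel} fixes notation and tools. Section~\ref{sec:index} describes the first index, and Section~\ref{sec:build} constructs it. Section~\ref{sec:slack} gives the index with a slack, and Section~\ref{sec:lower} the lower bound. Sections~\ref{sec:related} and~\ref{sec:disc} cover related work and what remains open.

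\section{Preliminaries and Problem Definition}\label{sec:prel}

\head{Problem Definition} In \textsc{$\ell$-Weighted Indexing} we preprocess $X$, $z$, and $\ell\le n$ so as to report $\Occ_z(P)$ for any $P$ of length $m\ge\ell$. We assume $z\ge2$, since otherwise \WST{} has linear size. Logarithms are binary. We use a word RAM with words of $\Omega(\lambda)$ bits. As in~\cite{BKLPR,GLLPZ}, arithmetic on probabilities is exact: a probability takes $\cO(1)$ words, and products, quotients, comparisons, and $\lfloor zp\rfloor$ take $\cO(1)$ time.

\head{Strings} We write $S[i\dd j]$ for a fragment, $S^r$ for the reverse, and $\per(S)$ for the shortest period of $S$. A $k$-mer is a fragment of length $k$. An LCE query asks for the length of the longest common prefix of two suffixes, or of two reversed prefixes. We use the following form of the periodicity lemma of Fine and Wilf~\cite{CHL}.

\begin{lemma}\label{lem:fw}
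Suppose two strings with periods $p$ and $p'$ are placed on intervals of positions and agree on $p+p'$ consecutive positions. Then both have period $\gcd(p,p')$, and they agree on all common positions.
\end{lemma}

\head{Tools} We use the following known results.
\begin{itemize}
\item \WST{} is built in $\cO(nz)$ time and space. It finds one occurrence in $\cO(m)$ time and all in $\cO(m+\occ_z)$ time~\cite{BKLPR}.
\item Suffix trees, constant-time LCE structures, shortest periods, and least rotations are computable in linear time~\cite{CHL,Gus}, as are all maximal repetitions of a string~\cite{KK99}.
\item From an array of length $N$ one can build, in $\cO(N)$ time, an $\cO(N)$-bit structure that returns the position of a range maximum in $\cO(1)$ time without accessing the array~\cite{FH}.
\item A wavelet tree stores a permutation of $[1,N]$ in $\cO(N)$ words and is built in $\cO(N\log N)$ time and $\cO(N)$ space. In $\cO(\log N)$ time it counts the points in a rectangle or returns the $t$th smallest value in a range of positions~\cite{GNP}.
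\item A two-level range tree with priority search trees at the bottom stores $M$ points of $\mathbb Z^4$ in $\cO(M\log^2M)$ words and is built in $\cO(M\log^3M)$ time. It reports the points in a box $[u_1,u_2]\times[v_1,v_2]\times(-\infty,a]\times(-\infty,b]$ in $\cO(\log^3M)$ time plus $\cO(1)$ time per point~\cite{BCKO}.
\end{itemize}

\head{Stems} A string placed at a position of $X$ is \emph{solid} if its probability there is at least $1/z$. We write $\PP(V)$ when the position is clear. Substrings of solid strings are solid. The \emph{heavy string} $H$ has a most probable letter at each position. Every other letter has probability at most $\frac12$, so a solid string differs from $H$ in at most $\log z$ positions~\cite{KPR}. We store $X$, $H$, an LCE structure for $H$, and the products $\Pi[y]=\prod_{t\le y}p_t(H[t])$, in $\cO(n)$ words.

\emph{Cut} $j$ lies between positions $j-1$ and $j$. A \emph{right stem} at $j$ is a solid string starting at $j$ that is empty or ends with a non-heavy letter. Every solid string starting at $j$ is, in a unique way, a right stem followed by heavy letters. The \emph{extension} of a stem continues it with heavy letters up to position $n$. The \emph{parent} of a nonempty stem is its longest proper prefix that is a stem. We store a stem in $\cO(1)$ words: its parent, last position, last letter, and probability. \emph{Left stems} end at $j-1$, are defined symmetrically, and satisfy the symmetric statements.

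\begin{lemma}\label{lem:stems}
For every $y\ge1$, at most $y$ right stems at $j$ have probability at least $1/y$. After $\cO(n)$ preprocessing, all stems at a cut can be generated in $\cO(z)$ time.
\end{lemma}
\begin{proof}
Append heavy letters to each such stem for as long as the probability stays at least $1/y$ and the string fits in $X$. The resulting strings are distinct. None is a proper prefix of another, since it could then be extended by some letter, and hence by the heavy one. Their probabilities therefore sum to at most $1$.

Let $U$ be a stem ending at $x$. For $x'>x$ and $c\ne H[x']$, the string $U\,H[x+1\dd x'-1]\,c$ is a child of $U$ exactly when $\Pi[x'-1]\,p_{x'}(c)\ge\Pi[x]/(z\PP(U))$. The left side does not depend on $U$. Store these $\cO(n)$ values in order of $x'$. Recursive range maximum queries then list the children of $U$ in $\cO(1)$ time plus $\cO(1)$ time per child.
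\end{proof}

\head{Variants} A left stem and a right stem at the same cut define a \emph{variant}: the string $W$ of length $n$ that agrees with both stems and equals $H$ elsewhere. A variant is stored as two pointers. Following parents lists its at most $2\log z$ differences from $H$, which gives three operations.
\begin{itemize}
\item A fragment of length $t$ is extracted in $\cO(t+\log z)$ time.
\item An LCE query on two variants takes $\cO(\log z)$ time, using one query on $H$ between consecutive differences, as in~\cite{LV}.
\item The longest solid prefix of $W[i\dd n]$ is found in $\cO(\lambda)$ time, by scanning the differences and then binary searching in $\Pi$.
\end{itemize}

\section{The New Index: Worst-Case Size and Query Time}\label{sec:index}

If $\min\{\ell,z\}<6$, then \WST{} satisfies all the claims of this section and the next. Otherwise put
\[
k=\lfloor\min\{\ell,z\}/2\rfloor .
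\]
Then $3\le k\le z$, $m\ge2k$, and $nz/k=\cO(n+nz/\ell)$. We use the cuts $j=k,2k,\ldots$. Cut $j$ \emph{serves} the occurrences that start in $(j-k,j]$. Each of these contains the positions $j,\ldots,j+k-1$.

\head{Main Idea} We cover the occurrences served by a cut with $\cO(z)$ variants (Lemma~\ref{lem:cover}). We then mark $\cO(z)$ positions in total in these variants, so that a pattern determines where its own mark lies (Lemma~\ref{lem:items}). As in~\cite{GLLPZ}, two tries and a grid then identify the candidates. We do not enumerate the candidates. Instead we view them as a range of an implicit array, and search this range with a small filter (Lemma~\ref{lem:filter}).

\head{Covering a Cut} The first lemma adapts the token counts of Barton et al.~\cite{BKLPR} to stems.

\begin{lemma}\label{lem:lists}
There is a list $\mathcal R_j$ of $\lfloor z\rfloor$ right stems, with repetitions and sorted by extension, such that every solid string $V$ starting at $j$ is a prefix of the extensions of at least $\lfloor z\PP(V)\rfloor$ consecutive entries. There is a symmetric list $\mathcal L_j$ of left stems.
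\end{lemma}
\begin{proof}
Put $t(V)=\lfloor z\PP(V)\rfloor$. If some strings start with $U$ and none is a prefix of another, their values of $t$ sum to at most $t(U)$. This applies to the children of a stem $U$. So we may give $U$ the multiplicity $t(U)-\sum_{U'}t(U')\ge0$, where $U'$ ranges over its children. The multiplicities in the subtree of $U$ sum to $t(U)$, which is $\lfloor z\rfloor$ at the root.

Let $V$ have stem $U$. The extensions that start with $V$ are those of $U$ and of the stems in the subtrees of the children of $U$ longer than $V$. Their total multiplicity is $t(U)-\sum t(U')$, where the sum is over the children with $|U'|\le|V|$. Among these children and $V$, none is a prefix of another. The total is therefore at least $t(V)$.
\end{proof}

Pairing every left entry with every right entry would give $\lfloor z\rfloor^2$ variants. We select pairs with the classical van der Corput--Hammersley point set~\cite{Mat} instead.

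\begin{lemma}\label{lem:cover}
There is a set $\mathcal W_j$ of $\cO(z)$ variants such that, whenever $i\in\Occ_z(P)$ is served by $j$, some $W\in\mathcal W_j$ has $W[i\dd i+m-1]=P$.
\end{lemma}
\begin{proof}
Identify the $t$th entry of each list with the interval $[\frac{t-1}{\lfloor z\rfloor},\frac{t}{\lfloor z\rfloor})$. A point of $[0,1)^2$ then specifies a variant. Let $K=2^\kappa$ be the least power of two with $K\ge64z$. Let $\mathcal W_j$ be given by the points $(t/K,\mathrm{rev}(t)/K)$ for $0\le t<K$, where $\mathrm{rev}$ reverses $\kappa$ bits. A product of dyadic intervals of lengths $2^{-r}$ and $2^{-r'}$ prescribes the first $r$ and the last $r'$ bits of $t$. So it contains one of the points whenever its area is at least $1/K$.

Split the occurrence at the cut as $P=UV$. Then $\PP(U)\PP(V)\ge1/z$. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, Lemma~\ref{lem:lists} gives intervals of lengths at least $\PP(U)/2$ and $\PP(V)/2$ whose entries agree with $U$ and $V$, respectively. Every interval contains a dyadic interval of at least a quarter of its length. We obtain a dyadic box of area at least $1/(64z)\ge1/K$, and a point in it gives $W$.
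\end{proof}

\head{Anchors} We use minimizers~\cite{Rob,SWA} under a random hash function and, following~\cite{KK19,BGP}, treat periodic fragments separately. Call a $k$-mer \emph{periodic} if it has a period at most $k/3$. The $k$-mer of $P$ at \emph{offset} $t$ is $P[t+1\dd t+k]$. A \emph{switch} is an offset $t$ such that exactly one of the $k$-mers at $t-1$ and $t$ is periodic. We need two facts.
\begin{itemize}
\item[(F1)] By Lemma~\ref{lem:fw}, two periodic $k$-mers at distance at most $k/3$ have the same shortest period, and the fragment they span has this period. Hence any $\cO(k)$ consecutive offsets contain $\cO(1)$ switches.
\item[(F2)] Two equal $k$-mers at a positive distance of at most $k/3$ are periodic.
\end{itemize}

Fix a prime $q=\Theta(k^4)$ with $q\ge\max\{k^4,\sigma\}$. To define the hash value $\phi(U)$ of a $k$-mer $U$, take its Karp--Rabin fingerprint~\cite{KR} modulo $q$ with a random base. Then apply an independent random polynomial of degree at most four over $\mathbb F_q$. The following is the usual moment bound for min-wise hashing (cf.~\cite{Ind}).

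\begin{lemma}\label{lem:hash}
Let $U_0,\ldots,U_d$ be distinct $k$-mers, where $1\le d<k$. The probability that $\phi(U_0)\le\phi(U_t)$ for all $t$ is $\cO(1/d)$.
\end{lemma}
\begin{proof}
Some two fingerprints collide with probability at most $k^3/q\le1/k$. Otherwise the hash values are uniform and $5$-wise independent. Given $\phi(U_0)=v$, the number $Y$ of smaller values is a sum of $4$-wise independent indicators with mean $\mu=dv/q$. If $\mu\ge1$, the fourth moment gives $\Pr[Y=0]\le(3\mu^2+\mu)/\mu^4\le4/\mu^2$. Averaging $\min\{1,4/\mu^2\}$ over $v\in[0,q)$ gives $\cO(1/d)$.
\end{proof}

Every string $P$ of length at least $2k$ has exactly one of the following types, and an \emph{anchor} $\alpha(P)\in[0,k)$.
\begin{description}
\item[Type A.] None of the first $k$ $k$-mers is periodic. The anchor is the least offset in $[0,k)$ that minimizes $\phi$.
\item[Type B.] One of the first $k$ $k$-mers is periodic, and $P$ has a switch. The anchor is $t\bmod k$, where $t$ is the first switch.
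\item[Type C.] All $k$-mers are periodic. By (F1), they and $P$ have the same shortest period $p\le k/3$. The anchor is the offset in $[0,p)$ at which the lexicographically least rotation of $P[1\dd p]$ starts.
\end{description}
The anchor can be computed in $\cO(m)$ time, since the periodic $k$-mers are those contained in maximal repetitions of period at most $k/3$. If $P$ has type A or B, then appending letters changes neither its type nor its anchor.

Type C needs about $k/p$ marks per cut for each periodic string. The next lemma shows that few solid strings have a small period.

\begin{lemma}\label{lem:periodic}
Let $\mathcal Q_j$ be the set of periodic $k$-mers that are solid at $j$. Then $\sum_{Q\in\mathcal Q_j}k/\per(Q)=\cO(z)$.
\end{lemma}
\begin{proof}
We have $|\mathcal Q_j|\le z$, so the strings with $\per(Q)>k/8$ contribute at most $8z$. Let $s\in[4,k]$ be a power of two, and consider the strings with $k/(4s)<\per(Q)\le k/(2s)$. Choose $s$ disjoint intervals of length $\lfloor k/s\rfloor$ in $[j,j+k)$. By Lemma~\ref{lem:fw}, two of these strings that agree on one interval are equal. Since $Q$ is solid, it has probability at least $z^{-2/s}$ on at least $s/2$ of the intervals. Each interval admits at most $z^{2/s}$ strings with such a probability. So there are at most $2z^{2/s}$ strings $Q$, and they contribute at most $8sz^{2/s}$. The values $s\le\log z$ contribute $\cO(\sqrt z\log z)$ in total. The larger values contribute $\cO(k)=\cO(z)$.
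\end{proof}

An \emph{item} is a pair $(W,x)$ consisting of a variant and a position.

\begin{lemma}\label{lem:items}
For every $\phi$ there is a set of items such that, for every $P$ with $m\ge2k$ and every $i\in\Occ_z(P)$, some item $(W,i+\alpha(P))$ satisfies $W[i\dd i+m-1]=P$. For every $X$, the expected number of items over the choice of $\phi$ is $\cO(nz/k)$.
\end{lemma}
\begin{proof}
We create $\cO(z)$ items in expectation for each cut $j$.

\emph{Types A and B.} For each $W\in\mathcal W_j$ and each $i\in(j-k,j]$ such that $W[i\dd n]$ has length at least $2k$ and type A or B, include $(W,i+\alpha(W[i\dd n]))$. Equal items are stored once. Appending letters preserves the anchor, so Lemma~\ref{lem:cover} gives the required item for patterns of these types.

Fix $W$. All its items have positions in $(j-k,j+k)$. By (F1), the position in $W$ of the first switch after $i$ takes $\cO(1)$ values as $i$ varies. A type B item is congruent to one of them modulo $k$, so there are $\cO(1)$ such items.

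Now suppose that $x$ is the position of a type A item, and put $d=\lfloor k/3\rfloor$. The $k$-mer at $x$ minimizes $\phi$ among $k$ consecutive nonperiodic $k$-mers. These include the $d$ immediately to its left or the $d$ immediately to its right. By (F2), any $d+1$ consecutive nonperiodic $k$-mers are distinct. Lemma~\ref{lem:hash}, applied to each side, bounds the probability of this event by $\cO(1/k)$. Summing over $x$ gives $\cO(1)$ items in expectation.

\emph{Type C.} For $Q\in\mathcal Q_j$, let $E_Q$ be the two-way infinite string of period $\per(Q)$ that has $Q$ at position $j$. Take an entry of $\mathcal R_j$ whose extension agrees with $E_Q$ on the longest interval starting at $j$. Take an entry of $\mathcal L_j$ whose extension agrees with $E_Q$ on the longest interval ending at $j-1$. Let $W_Q$ be their variant. Include $(W_Q,x)$ for every $x\in(j-k,j+k)$ at which the least rotation of the period starts in $E_Q$. This gives $\cO(k/\per(Q))$ items, and $\cO(z)$ in total by Lemma~\ref{lem:periodic}.

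Let $P$ have type C and an occurrence $i$ served by $j$. Its $k$-mer at position $j$ is some $Q\in\mathcal Q_j$, and $P=E_Q[i\dd i+m-1]$. The parts of $P$ on both sides of the cut are solid. By Lemma~\ref{lem:lists} and the choice of the two entries, $W_Q$ agrees with both parts. The item $(W_Q,i+\alpha(P))$ was included.
\end{proof}

Fix $\phi$ so that the number of items is $N=\cO(nz/k)$.

\head{Candidates as a Range} The \emph{right string} of an item $(W,x)$ is $W[x\dd n]$. Its \emph{left string} is $(W[x-k+1\dd x-1])^r$, with a new letter at positions before $1$. Let $u$ and $v$ be the ranks of the item when we sort by left and by right strings, with ties broken arbitrarily. We store the two compacted tries and a wavelet tree on the points $(u,v)$. Each trie node stores its string depth and its interval of ranks. Edges store only their first letters. This takes $\cO(N)$ words.

Let $a=\alpha(P)$. The \emph{candidates} of $P$ are the items with $W[x-a\dd x-a+m-1]=P$. They are the points of a rectangle $[u_1,u_2]\times[v_1,v_2]$, whose sides are the rank intervals of $(P[1\dd a])^r$ and $P[a+1\dd m]$. To find a side, descend in the trie using only the branching letters. Then check the result by extracting the string of one item below the node reached. This takes $\cO(m+\log z)$ time.

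For each $a\in[0,k)$, let $A_a[1\dd N]$ list the items sorted by the first $a$ letters of their left strings, with ties broken by $v$. The \emph{start} of the entry $(W,x)$ is $x-a$. Its \emph{reach} is the length of the longest solid prefix of $W[x-a\dd n]$. If $x-a<1$, both are set to $0$. We do not store these arrays.

\begin{lemma}\label{lem:range}
The candidates of $P$ form a range of $A_{\alpha(P)}$. The range can be found in $\cO(m+\lambda)$ time, after which the start and reach of any entry in it can be computed in $\cO(\lambda)$ time. The starts of its entries with reach at least $m$ form exactly the set $\Occ_z(P)$.
\end{lemma}
\begin{proof}
The items with $u\in[u_1,u_2]$ occupy $A_a[u_1\dd u_2]$, in order of $v$. Those with $v\in[v_1,v_2]$ form a subrange, which two counting queries locate. The entry $A_a[r]$ is the item with the $(r-u_1+1)$th smallest $v$ among those with $u\in[u_1,u_2]$. The wavelet tree finds it, and we compute its reach from its variant. A candidate has reach at least $m$ exactly when $P$ is solid at its start. Lemma~\ref{lem:items} shows that no occurrence is missed.
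\end{proof}

\head{Filtering the Range} We can afford $\cO(N/k)$ words per array. We use a sampled range maximum structure, together with sampled lists in the style of Hon, Shah, and Vitter~\cite{HSV}.

\begin{lemma}\label{lem:filter}
Given $A_a$ explicitly, we can build a structure of $\cO(1+N/k)$ words in $\cO(N\lambda)$ time and $\cO(n+N)$ space with the following property. Consider a range of $R\ge1$ entries, each of which can be probed in $\cO(\lambda)$ time. Let $D$ be the set of starts of its entries with reach at least $m$. Then we can
\begin{enumerate}
\item[(a)] find an element of $D$, or decide that $D=\emptyset$, in $\cO(k+\lambda)$ time;
\item[(b)] report $D$ in $\cO(\lambda\cdot\min\{R,\,k\lambda(1+|D|)\})$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Divide the array into blocks of $b=\lceil k/\lambda\rceil$ entries. Build the range maximum structure on the maximum reaches of the blocks. It takes $\cO(1+N/b)$ bits, which is $\cO(1+N/k)$ words. Probe the two partial blocks at the ends of the range, and the best of the blocks contained in it. These $\cO(b)$ probes include an entry of maximum reach and take $\cO(k+\lambda)$ time.

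(b) Now use blocks of $g=k\lambda$ entries. Consider a dyadic interval $I$ of $2^h$ full blocks. Give each start that appears in $I$ its maximum reach in $I$. Store the $2^h$ distinct starts with the largest values, or all of them if there are fewer, in decreasing order of value and together with their values. Each level $h$ takes $\cO(N/g)$ words, so the $\cO(\lambda)$ levels take $\cO(N/k)$ words.

To build the lists, sort all entries once by decreasing reach. For each level, distribute them stably among the intervals. Then scan each interval, using an array indexed by start to skip repetitions. This takes $\cO(N)$ time per level.

A query range splits into at most $2g$ boundary entries, which we probe, and at most two dyadic intervals per level. For each interval $I$, read its list while the value is at least $m$. If fewer than $2^h$ elements qualify, we have found all the starts that $I$ contributes to $D$. Otherwise $|D|\ge2^h$, and we probe all of $I$. The number of probes is at most
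\[
2g+\sum_{h:\,2^h\le|D|}2\cdot2^hg\le2g+4g|D| .
\]
We read $\cO(\lambda(1+|D|))$ list elements. Both numbers are also at most $R$. A balanced search tree removes duplicates in $\cO(\lambda)$ time per element.
\end{proof}

\head{Main Result} We store one filter for each of the $k$ arrays.

\begin{theorem}\label{thm:index}
For every $X$, $z$, and $\ell$, there is an index of size $\cO(n+\frac{nz}{\ell})$ such that, for every pattern $P$ of length $m\ge\ell$:
\begin{enumerate}
\item an element of $\Occ_z(P)$, if there is one, is found in $\cO(m+\lambda)$ time;
\item $\Occ_z(P)$ is reported in $\cO(m+\lambda+\min\{\ell,z\}\lambda^2\occ_z)$ time.
\end{enumerate}
Queries are deterministic. For a uniformly random $P\in\Sigma^m$, the expected reporting time is also $\cO(m+(1+\frac{nz}{\sigma^m})\log\frac{nz}{\ell})$.
\end{theorem}
\begin{proof}
The stems take $\cO(nz/k)$ words by Lemma~\ref{lem:stems}. The items, tries, wavelet tree, and filters take $\cO(N+k)$ words. To answer a query, find the range of Lemma~\ref{lem:range} and apply Lemma~\ref{lem:filter}(a). Apply part (b) only if an occurrence exists. Since $k\le m$, this proves both worst-case bounds.

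The reporting time is also $\cO(m+\lambda(1+R))$, where $R$ is the number of candidates. An item and a value of $a$ determine at most one pattern of length $m$. So the values of $R$ over all $P\in\Sigma^m$ sum to at most $kN=\cO(nz)$, and the expected time is $\cO(m+\lambda(1+nz/\sigma^m))$. If $\ell\le\sqrt{nz}$, then $\lambda=\cO(\log\frac{nz}{\ell})$. Otherwise $\lambda(1+nz/\sigma^m)=\cO(m)$.
\end{proof}

Applying the theorem with any integer $\tau\in[1,\ell]$ in place of $\ell$ gives a trade-off: size $\cO(n+nz/\tau)$ and $\cO(\tau\lambda^2)$ time per occurrence.

\section{Space-efficient Construction of the Index}\label{sec:build}

\noindent{\bf Main Idea.}~The arrays $A_a$ have $\cO(nz)$ entries in total, but each has only $N$. We generate the items one cut at a time and the filters one array at a time.

\head{Generating the Items} At cut $j$, generate the stems by Lemma~\ref{lem:stems} and sort them using LCE queries. This gives $\mathcal L_j$, $\mathcal R_j$, and $\mathcal W_j$ in $\cO(z\log^2z)$ time.

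For $W\in\mathcal W_j$, extract the part of $W$ in $(j-k,j+2k]$. Find its periodic $k$-mers, and compute its hash values and their minima in a sliding window. This determines all type A anchors, and all type B anchors whose switch lies in the extracted part. For the remaining starting positions, a single periodic stretch continues to the end of the extracted part. One LCE query of $W$ against itself, shifted by the period, finds the first letter that breaks the period, if any. By (F1), the $k$-mer ending at that letter is the switch. The time is $\cO(k+\log z)$ per variant.

By Lemma~\ref{lem:lists}, we obtain $\mathcal Q_j$ by testing the length-$k$ prefixes of the extensions in $\mathcal R_j$. For each $Q\in\mathcal Q_j$, binary search for $E_Q$ in both lists. An entry with the longest agreement is adjacent to the position found. A comparison examines $k$ letters directly. If they agree, one LCE query finds where the entry breaks the period. Altogether, a cut takes $\cO(z(k+\log z)\log z)$ time and $\cO(z)$ temporary space.

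If the number of items exceeds twice the bound on its expectation, we restart with a fresh $\phi$. By Markov's inequality, the expected number of attempts is at most two.

\head{Building the Search Structures} Sort the left and right strings using LCE queries, in $\cO(N\lambda\log z)$ time. The longest common prefixes of neighbors give the two compacted tries. Build the wavelet tree.

For each $a\in[0,k)$ in turn, use these prefix lengths to group the items by the first $a$ letters of their left strings. Distributing the items among the groups in order of $v$ produces $A_a$ in $\cO(N)$ time. Compute all reaches, build the filter, and discard the array. This takes $\cO(N\lambda)$ time per array.

\head{Main Result} The total expected time is $\cO(nz\lambda+\frac{nz}{k}\lambda\log z)$. At every moment we store $\cO(n+nz/k)$ words. Since $nz/k=\cO(n+nz/\ell)$ and $\log z\le z$, we obtain the following.

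\begin{theorem}\label{thm:build}
For every input, the index of Theorem~\ref{thm:index} can be built by a Las Vegas algorithm in $\cO(n+\frac{nz}{\ell})$ worst-case space and $\cO(nz\lambda+\frac{nz}{\ell}\lambda\log z)$ expected time.
\end{theorem}

\section{Output-Sensitive Querying with a Slack}\label{sec:slack}

Let $0\le\eps\le1$. If $\eps\ell<\lambda^6$, we use \WST. Otherwise put $g=\lfloor\ell/\lambda^3\rfloor\ge1$ and use the cuts $g,2g,\ldots$.

\head{Main Idea} As in sparse suffix indexes~\cite{KU,CHSTV}, we try all $g$ offsets of the first cut in the pattern. We round the probability of the part before the cut to a power of $1+\eps$. The threshold then becomes a condition on each part separately. Every occurrence is represented once, and every false candidate is close to the threshold.

\head{Cells} Fix a cut $j$ and an integer \emph{class} $c\in[0,\log_{1+\eps}z]$.
\begin{itemize}
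\item The \emph{left piece} of a left stem consists of the strings of length less than $g$ that are obtained by prepending heavy letters to it and have probability in $((1+\eps)^{-c-1},(1+\eps)^{-c}]$.
\item The \emph{right piece} of a right stem consists of the strings that are obtained by appending heavy letters to it and have probability at least $(1+\eps)^c/z$.
\end{itemize}
In both cases we allow adding no letters. The lengths in a piece form an interval. A \emph{cell} is a nonempty left piece together with a nonempty right piece of the same cut and class.

By Lemma~\ref{lem:stems}, class $c$ has at most $(1+\eps)^{c+1}$ nonempty left pieces and at most $z/(1+\eps)^c$ nonempty right pieces. It therefore has at most $2z$ cells. There are $\cO(\lambda/\eps)$ classes, so the total number of cells is
\[
M=\cO\Big(\frac ng\cdot\frac{z\lambda}{\eps}\Big)=\cO\Big(\frac{nz\lambda^4}{\eps\ell}\Big).
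\]
In particular, $\log M=\cO(\lambda)$. We say that $P$ \emph{matches} a cell at offset $a\in[0,g)$ if $P[1\dd a]$ is in its left piece and $P[a+1\dd m]$ is in its right piece. The \emph{position} of the match is $j-a$.

\begin{lemma}\label{lem:cells}
Distinct matches of $P$ have distinct positions. These positions include $\Occ_z(P)$ and are contained in $\Occ_{(1+\eps)z}(P)$.
\end{lemma}
\begin{proof}
A position $i$ determines the cut $j\in[i,i+g)$, and hence the offset and the split $P=UV$. The string $U$ determines the left stem and the class $c$, and $V$ determines the right stem. So $i$ arises from at most one match. If $\PP(U)\PP(V)\ge1/z$, then $U$ and $V$ are solid, $U$ lies in a left piece of some class $c$, and $\PP(V)\ge(1+\eps)^c/z$. This gives a match. Conversely, every match has probability greater than $(1+\eps)^{-c-1}(1+\eps)^c/z=1/((1+\eps)z)$.
\end{proof}

\head{Main Result} It remains to find the matches.

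\begin{theorem}\label{thm:slack}
For every $X$, $z$, $\ell$, and $\eps\in[0,1]$, there is an index of size $\cO(n+\frac{nz}{1+\eps\ell}\lambda^6)$ that reports exactly $\Occ_z(P)$ in $\cO(m+\occ_{(1+\eps)z})$ worst-case time for all $m\ge\ell$. It is built deterministically in time $\cO(\lambda)$ times the size bound.
\end{theorem}
\begin{proof}
The claim is clear when we use \WST. Otherwise, represent a cell by a point $(u,v,a_0,b_0)$. Here $u$ is the rank of the reversed longest string in its left piece, and $v$ is the rank of the longest string in its right piece. The values $a_0$ and $b_0$ are the shortest lengths in the two pieces. The pattern matches the cell at offset $a$ exactly when
\begin{itemize}
\item $u$ is the rank of a string with prefix $(P[1\dd a])^r$,
\item $v$ is the rank of a string with prefix $P[a+1\dd m]$, and
\item $a_0\le a$ and $b_0\le m-a$.
\end{itemize}
We store the points in the range tree of Section~\ref{sec:prel}, using $\cO(M\lambda^2)$ words. We also store the stems, both sorted orders, and the suffix trees of $H$ and $H^r$.

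At query time, compute the matching statistics of $P$ against $H$ in $\cO(m)$ time~\cite{Gus}. For each suffix of $P$, they give the length $t$ of its longest prefix that occurs in $H$, and a position $x$ of such an occurrence. The LCE of this suffix and $H[y\dd n]$ is the minimum of $t$ and the LCE of $x$ and $y$ in $H$. Do the same for the reverses. A part of $P$ can now be compared with a fragment of a variant in $\cO(\log z)$ time.

For each offset, binary search finds the two rank intervals in $\cO(\lambda^2)$ time. The range query takes $\cO(\lambda^3)$ time plus $\cO(1)$ time per match. By Lemma~\ref{lem:cells}, the total is $\cO(m+g\lambda^3+\occ_{(1+\eps)z})=\cO(m+\occ_{(1+\eps)z})$. The exact probability of a match is the product of the probabilities of its two stems and two quotients of entries of $\Pi$. We compute it in $\cO(1)$ time and discard the match if it is below $1/z$.

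For the construction, generate the stems of each cut and sort them by probability. For class $c$, only the $(1+\eps)^{c+1}$ most probable left stems and the $z/(1+\eps)^c$ most probable right stems can give nonempty pieces. Binary search in $\Pi$ finds their intervals of lengths. Forming the cells, sorting them with LCE queries, and building the range tree take $\cO(\lambda^3)$ times the bound on $M$.
\end{proof}

For some inputs the slack costs nothing. Suppose that all nonzero probabilities are powers of $\frac12$, for example because each position is uniform over one, two, or four letters. Round $z$ down to a power of two and take $\eps=\frac12$. Then $\occ_{(1+\eps)z}=\occ_z$, so we obtain optimal queries with size $\cO(n+\frac{nz}{\ell}\lambda^6)$.

\section{A Lower Bound for Output-Sensitive Queries}\label{sec:lower}

\noindent{\bf The Model.}~We use the pointer machine model for reporting problems~\cite{Cha,CR}. An index is a directed graph of out-degree at most two, with a source. Each node may hold one position of $X$, and the size is the number of nodes. A query visits a set of nodes, each reachable from the source through visited nodes. Its cost is the number of nodes visited. All other computation is free, including access to $X$.

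For each $i\in\Occ_z(P)$, the query must visit a node holding a position \emph{within distance $m$ of $i$}. We do not require the node to hold $i$ itself. This only strengthens the lower bound, and it admits sampled indexes, which compute an occurrence from a nearby stored position.

\head{Main Idea} We divide $X$ into blocks. A block accepts roughly $z$ choices for the middle of the pattern. Small changes to the probabilities on its flanks let it also accept an arbitrary subset of $h\approx\min\{\ell,1/\eps\}$ shifts of the pattern. The block thus accepts nearly $zh$ patterns, although it has length $\cO(\ell)$. We choose the blocks so that they share few patterns, which forces the index to represent these choices separately. The counting argument follows Chazelle and Rosenberg~\cite{CR}. Afshani and Nielsen~\cite{AN} applied this method to set intersection and document indexing.

\head{Parameters} Throughout this section, $\ell$ exceeds an absolute constant, and
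\begin{equation}\label{eq:range}
8\le z\le2^{\ell^{1/8}},\qquad(\ell z)^5\le n\le2^{\ell/4},\qquad0\le\eps\le\tfrac12,\qquad1\le C\le\log\ell .
\end{equation}
Here $C$ is the allowed cost per occurrence. With $1/0=\infty$, put
\begin{gather*}
r=\Big\lceil\frac{4\log z}{\log\ell}\Big\rceil,\qquad d=\lfloor z^{1/r}/e^2\rfloor,\qquad q=\lceil\sqrt\ell\,\rceil,\qquad h=\Big\lfloor\min\Big\{\frac\ell4,\frac1{2\eps}\Big\}\Big\rfloor,\\
s=\lceil\sqrt{C\log\ell}\,\rceil,\qquad\rho=2^{-s},\qquad\beta=\Big\lceil\frac{2\log\ell}{s}\Big\rceil+1,\qquad B=4\ell^2q^r .
\end{gather*}
We have $d\ge1$: either $r=1$ and $z\ge8>e^2$, or $r\ge2$ and $z^{1/r}\ge\ell^{1/8}$. The definitions also give
\[
r\le\ell^{1/8},\quad d\le\ell^{1/4},\quad d^r\ge z\,2^{-\cO(r)},\quad e(ed)^r\le z,\quad\ell^r\le\ell z^4,\quad\rho\ge\tfrac1{2\ell},\quad\rho^\beta\le\ell^{-2},
\]
and $h=\Theta(\ell/(1+\eps\ell))$. Write $[t]=\{1,\ldots,t\}$.

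A \emph{key} consists of a shift $a\in[h]$ and pairs $(x_t,y_t)\in[d]\times[q]$ for $t\in[r]$. Each index $b\in[B]$ receives a function $f_b:[r]\times[d]\to[q]$ and a set $Y_b\subseteq[h]$. It \emph{accepts} the key if $a\in Y_b$ and $f_b(t,x_t)=y_t$ for all $t$.

\begin{lemma}\label{lem:design}
The functions and sets can be chosen so that every key is accepted by at least $2\ell^2\rho\ge\ell$ indices, and any $\beta$ distinct indices accept at most $\Gamma=2^{\cO(r)}\log\ell$ common keys.
\end{lemma}
\begin{proof}
Choose the functions uniformly, and put each element in each set with probability $\rho$, all independently. We bound three bad events.

First, a key is accepted by $B\rho q^{-r}=4\ell^2\rho\ge2\ell$ indices in expectation. By the Chernoff bound, fewer than half as many accept it with probability at most $e^{-\ell/4}$. There are $h(dq)^r\le\ell^2z^4$ keys, so this happens for some key with probability less than $\frac14$.

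Second, $rd/q\le\ell^{-1/8}$ and $B\le\ell^{4r}$. The probability that some two functions agree on $72r$ arguments is at most $B^2(rd/q)^{72r}\le\ell^{-r}<\frac14$.

Third, put $w=2\lceil\log B\rceil+4$. Since $h\rho^\beta\le\rho^{\beta/2}\le2^{-\beta/2}$, the probability that some $\beta$ sets have $w$ common elements is at most $B^\beta(h\rho^\beta)^w\le(B2^{-w/2})^\beta\le\frac14$.

Fix an outcome that avoids all three events, and take $\beta\ge2$ indices. Suppose that two of their functions agree on $u_t$ arguments of the form $(t,\cdot)$. Then $\sum_tu_t<72r$, so $\prod_tu_t\le72^r$ by the inequality of arithmetic and geometric means. The indices therefore accept at most $72^rw$ common keys, and $w=\cO(r\log\ell)$.
\end{proof}

\begin{lemma}\label{lem:string}
There is a weighted string of length $n$ over $\{\mathtt0,\mathtt1,\$\}$ with disjoint blocks $(\gamma,b)\in[G]\times[B]$, where $GB=\Omega(n/\ell)$, and a pattern $P_{\gamma,\kappa}$ of length $\ell$ for each $\gamma\in[G]$ and key $\kappa$, with the following properties. The sets $\Occ_z(P_{\gamma,\kappa})$ and $\Occ_{(1+\eps)z}(P_{\gamma,\kappa})$ are equal. They consist of one position in each block $(\gamma,b)$ such that $b$ accepts $\kappa$. All positions within distance $\ell$ of such an occurrence lie in its block.
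\end{lemma}
\begin{proof}
Blocks have length $5\ell$. Since $5\ell B\le20\ell^4z^4\le n$, we may take $G=\lfloor n/(5\ell B)\rfloor\ge1$. Positions not described below hold $\mathtt0$ with probability $1$. Where we give the probability of $\mathtt0$ or of $\mathtt1$, the other of these two letters takes the rest. Put
\[
\theta=\frac h{h+1},\qquad p_0=\Big(\frac1d\Big(1-\frac1d\Big)^{d-1}\Big)^r,\qquad\eta=\frac1{zp_0\theta^h},
\]
where $0^0=1$. Then $\theta<1/(1+\eps)$. Also $\theta^h\ge1/e$ and $p_0\ge(ed)^{-r}$, so $\eta\le1$.

The \emph{body} of block $(\gamma,b)$ has length $\ell-h$ and begins at position $2\ell+1$ of the block. It consists of the following, padded with zeros:
\begin{enumerate}
\item the letter $\$$ and then $\gamma$ written with $\lceil\log n\rceil$ bits, all with probability $1$;
\item one position for each $(t,x,y)\in[r]\times[d]\times[q]$, where $\mathtt1$ has probability $1/d$ if $y=f_b(t,x)$, and probability $0$ otherwise;
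\item one position where $\mathtt0$ has probability $\eta$.
\end{enumerate}
These parts fit, because $\log n\le\ell/4$, $rdq\le2\ell^{7/8}$, and $h\le\ell/4$.

At each of the $h$ positions after the body, $\mathtt0$ has probability $\theta$. For $a\in[h]$, let $\delta_a=0$ if $a\in Y_b$ and $\delta_a=1$ otherwise, and let $\delta_0=0$. At the $a$th position before the body, $\mathtt0$ has probability $\theta^{1+\delta_a-\delta_{a-1}}\le1$. So $\mathtt0^a$ has probability $\theta^{a+\delta_a}$ immediately before the body.

For a key $\kappa$ with shift $a$, put $P_{\gamma,\kappa}=\mathtt0^aZ\,\mathtt0^{h-a}$. The string $Z$ has the layout of a body. It has $\$$ and $\gamma$ in the first part, $\mathtt1$ at the $r$ positions $(t,x_t,y_t)$ in the second part, and $\mathtt0$ elsewhere.

The pattern can have positive probability only when $Z$ is aligned with the body of a block $(\gamma,b)$ with $f_b(t,x_t)=y_t$ for all $t$. In that case its probability is
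\[
\theta^{a+\delta_a}\cdot p_0\eta\cdot\theta^{h-a}=\theta^{\delta_a}/z .
\]
This equals $1/z$ if $a\in Y_b$, and it is less than $1/((1+\eps)z)$ otherwise. The occurrence starts at position $2\ell+1-a$ of the block, which proves the last claim.
\end{proof}

\head{Main Result} We now count the small subtrees that the queries must visit.

\begin{theorem}\label{thm:lower}
Under~\eqref{eq:range}, there is a weighted string of length $n$ over three letters with the following property. Every pointer machine index that answers all patterns of length $\ell$ at cost at most $C(\ell+\occ_{(1+\eps)z})$ has size at least
\[
\frac{nz}{1+\eps\ell}\cdot2^{-\cO\left(\sqrt{C\log\ell}\,+\,\log z/\log\ell\right)} .
\]
\end{theorem}
\begin{proof}
Take the string of Lemma~\ref{lem:string} and an index of size $S$. Suppose that $P_{\gamma,\kappa}$ has $T$ occurrences. Then $T\ge\ell$, so the query visits at most $2CT$ nodes. Take a spanning tree of these nodes, directed away from the source. For each occurrence, mark one visited node that holds a position in its block. The $T$ marked nodes are distinct.

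An Euler tour of the tree has length at most $4CT$. List the marked nodes in order of first visit, and form $\lfloor T/\beta\rfloor\ge T/(2\beta)$ consecutive groups of $\beta$ nodes. Each group spans a segment of the tour, and these segments are disjoint. At least half of the segments have length at most $16C\beta$. We thus obtain at least $T/(4\beta)$ subtrees, each with at most $16C\beta$ edges and with its own group of $\beta$ marked nodes.

Such a marked subtree is described by its root and three bits per node. The bits say whether the node is marked and which outgoing edges belong to the subtree. So the graph has at most $S\,2^{\cO(C\beta)}$ marked subtrees of this size. The marks determine $\gamma$ and $\beta$ distinct indices $b$ that accept $\kappa$. By Lemma~\ref{lem:design}, each marked subtree arises from at most $\Gamma$ patterns. Summing over all the patterns gives
\[
4\beta\,\Gamma\,S\,2^{\cO(C\beta)}\ \ge\ \sum_{\gamma,\kappa}T\ \ge\ G\cdot h(dq)^r\cdot2\ell^2\rho\ =\ \tfrac12GB\,h\,d^r\rho .
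\]
We have $GBh=\Omega(n/(1+\eps\ell))$ and $d^r\ge z2^{-\cO(r)}$. Each of $s$, $C\beta$, and $\log\log\ell$ is $\cO(\sqrt{C\log\ell})$. Finally, $r=\cO(1+\log z/\log\ell)$.
\end{proof}

For $C=o(\log\ell)$, the factor lost is $(\ell z)^{o(1)}$. For example, take $\eps=0$, $z=\ell$, and $n=\ell^{10}$. Then $n+nz/\ell=2n$, whereas cost $\cO(m+\occ_z)$ requires size $n\ell^{1-o(1)}$.

\begin{corollary}
Under~\eqref{eq:range}, the worst-case size needed by a pointer machine index with query cost $\cO(m+\occ_{(1+\eps)z})$ for $m\ge\ell$ lies between $\frac{nz}{1+\eps\ell}(\ell z)^{-o(1)}$ and $\cO(\frac{nz}{1+\eps\ell}\lambda^6)$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. The range tree of Theorem~\ref{thm:slack} is a pointer structure, and each cell can hold its cut, which lies inside the occurrence. This gives the upper bound when $\eps\ell\ge\lambda^6$. Otherwise use the same construction with $g=1$. Then the only left string is empty, every match is an occurrence, and there are at most $nz$ cells. One priority search tree on the pairs $(v,b_0)$ answers queries at cost $\cO(\lambda+\occ_z)$, and $\lambda=\cO(\ell)$ by~\eqref{eq:range}.
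\end{proof}

\section{Related Work}\label{sec:related}

Amir et al.~\cite{Amir} reduced weighted indexing to indexing a standard string with a property, that is, with a family of admissible intervals. Barton et al.~\cite{BKLPR} reduced the length of that string to $\cO(nz)$ using $z$-estimations. Compressed property indexes~\cite{HPST,PT} store such a string in a number of bits at least proportional to its length, so they save at most a factor of the word size. Recent results on aggregate queries for weighted strings~\cite{Bals} also use $\cO(nz)$ words. Approximate thresholds were introduced by Biswas et al.~\cite{Bis}. Barton et al.~\cite{BKLPR} obtained size $\cO(n/\delta)$ for an additive error $\delta$ and a threshold given at query time. These indexes do not exploit the pattern length.

The closest work is that of Gabory et al.~\cite{GLLPZ}. The problem, the use of two tries joined by a grid, and the encoding of edge labels relative to the heavy string come from that paper. For standard strings, Ayad et al.~\cite{ALP} use locally consistent anchors to obtain $\cO(n/\ell)$ extra words and $\tilde\cO(m+\occ)$ query time. Function inversion gives indexes with sublinear extra space for short patterns too~\cite{BBM,Tha}. Applied directly to a $z$-estimation, these indexes would list every copy of an occurrence and every match that fails the threshold. Theorem~\ref{thm:lower} shows that, on a pointer machine, the threshold makes the weighted problem inherently harder.

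\section{Discussion: Limitations and Future Work}\label{sec:disc}

Our lower bound concerns pointer machines and does not rule out optimal queries with size $\cO(n+nz/\ell)$ on a word RAM. It also says nothing about a cost of $\Theta(\log n)$ per occurrence, because in this model a balanced tree over the positions achieves that cost. We have therefore not shown that the factor $\ell\lambda^2$ per occurrence in Theorem~\ref{thm:index} is necessary. Reducing it to $\ell^{1-\Omega(1)}$ at the same size is open.

The first term of our construction time is $nz\log(nz)$, compared with $nz\log\ell$ in~\cite{GLLPZ}. This is the one measure in which Theorems~\ref{thm:index} and~\ref{thm:build} can be asymptotically worse than that work. We have not tried to minimize the factor $\lambda^6$ in Theorem~\ref{thm:slack}, and we have not implemented either index.

\end{document}
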